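\documentclass[12pt]{article}
\usepackage[top=35mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\title{The Exact Balance of Strength and Weakness in Quantum Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The failure probability of a quantum search among $N$ items depends on the unknown number $M$ of matches. We determine which dependences are possible. First, we find all the failure curves, as functions of $M/N$, that cannot be improved with $q$ queries. Each is attained with one workspace qubit, and all have the same logarithmic area $2\pi(2q+1)$. Grover's curve is one of them. Second, for every $N$ and every non-increasing sequence of allowed failure probabilities $\varepsilon_1,\dots,\varepsilon_N$, we give the optimal number of queries up to an absolute constant factor. The small-error bound of Buhrman, Cleve, de Wolf and Zalka is the case of a single step. Third, when $\ln(1/\varepsilon_M)$ follows a concave function above a threshold, is large, and is $o(M)$, we obtain the exact leading constant. The lower bounds hold for all quantum algorithms.
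\end{abstract}

\section{Introduction}

Grover's algorithm of 1996 \cite{grover96} searches $N$ items with quadratically fewer queries than a classical computer. If a fraction $\lambda=M/N=\sin^2\theta$ of the items are matches, then $q$ iterations fail with probability $\cos^2((2q+1)\theta)$ \cite{bbht}. Younes \cite{younes08} examined this behaviour over the whole range $1\le M\le N$. He pointed to its weakness on instances that ought to be easy, especially from $M=3N/4$ upwards, and argued that a practical algorithm must cope with easy and hard instances together.

Later algorithms remove particular weaknesses. This paper answers the general question: given a required reliability for each $M$, how many queries does one algorithm need to meet all the requirements at once? There are three results.

\begin{itemize}
\item[1-] Theorem \ref{thm:curves} describes exactly the guarantees, as functions of $\lambda$, that $q$ queries can give. Every curve $E$ that cannot be improved obeys the conservation law
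\[
\int_0^1 \ln\frac1{E(\lambda)}\,\frac{d\lambda}{\lambda^{3/2}(1-\lambda)^{1/2}}=2\pi(2q+1).
\]
\item[2-] Theorem \ref{thm:monotone} gives the query complexity of every monotone requirement, for every $N$. Its main term is $\sqrt N\sum_M \min\{\ln(1/\varepsilon_M),M\}\,M^{-3/2}$.
\item[3-] Theorem \ref{thm:concave} gives the leading constant for concave requirements. For example, fix $0\le\alpha<1/2$ and require failure at most $\exp(-\beta(M/M_0)^\alpha)$ for all $M\ge M_0$. If $1\ll\beta\ll M_0\ll N$, the optimal number of queries is
\[
(1+o(1))\,\frac{\Gamma(1/2-\alpha)}{4\sqrt\pi\,\Gamma(1-\alpha)}\;\beta\sqrt{\frac N{M_0}} .
\]
\end{itemize}

Section 2 defines the problem. Section 3 describes earlier work and the ideas taken from it. Section 4 presents the algorithm and its analysis, first for a given number of queries and then for a given reliability. Section 5 concludes.

\section{Unstructured Search with a Prescribed Reliability}

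Let $N\ge2$ and $f:\{0,\dots,N-1\}\to\{0,1\}$. An item $x$ is a match if $f(x)=1$. We write $M$ for the number of matches and $\lambda=M/N$. A query is one use of $U_f\ket{x,y}=\ket{x,y\oplus f(x)}$.

A {\it $q$-query algorithm} makes at most $q$ queries on every run, with any workspace and any measurements, and outputs an item $x$. It is not told $M$. It fails if $f(x)=0$. Checking the output would cost one more query.

A {\it monotone profile} is a sequence $1\ge\varepsilon_1\ge\dots\ge\varepsilon_N\ge0$. Monotonicity says that more matches should not make the search less reliable. An algorithm {\it meets} the profile if, for each $M$, it fails with probability at most $\varepsilon_M$ on every oracle with $M$ matches. We write $Q$ for the least number of queries of such an algorithm, and $h_M=\ln(1/\varepsilon_M)\in[0,\infty]$.

We use the basic fact of the polynomial method \cite{beals}. After measurements are deferred, the final state of a $q$-query algorithm is $\sum_x\ket x\ket{\psi_x(f)}$, where each vector $\psi_x(f)$ is a multilinear polynomial of degree at most $q$ in the bits of $f$. The failure probability is
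\begin{equation}\label{eq:fail}
\sum_x (1-f(x))\,\|\psi_x(f)\|^2 .
\end{equation}

\section{Reliability of Search on Quantum Computers}

For known $M$, a match can be found with certainty in $O(\sqrt{N/M})$ queries \cite{bhmt}. For unknown $M$, Boyer et al.\ \cite{bbht} obtained $O(\sqrt{N/M})$ expected queries, with random guessing for $M>3N/4$. Fang and Heunen \cite{fang} recently reached about $1.01\sqrt{N/M}$ expected iterations. Expected costs do not determine what can be guaranteed with a fixed budget. A recent survey is \cite{jin}.

Fixed-point algorithms address the fixed budget. Grover \cite{grover05} and Tulsi, Grover and Patel \cite{tgp} obtained failure $(1-\lambda)^{2q+1}$. Chakraborty, Radhakrishnan and Raghunathan \cite{crr} showed that this error reduction is essentially optimal, and gave nearly tight bounds for $\lambda$ in a known interval. Yoder, Low and Chuang \cite{ylc} used a Chebyshev polynomial to obtain failure at most $\varepsilon$ for all $\lambda\ge\lambda_0$. They need about $\ln(4/\varepsilon)/(4\sqrt{\lambda_0})$ iterations, each with two queries to $U_f$.

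For finite $N$, the closest result is that of Buhrman, Cleve, de Wolf and Zalka \cite{bcwz}. Let $M_0/N$ be bounded away from 1 and $\varepsilon\ge2^{-N}$. They showed that the optimal number $Q$ of queries for error $\varepsilon$ on all $M\ge M_0$ satisfies
\begin{equation}\label{eq:bcwz}
\log(1/\varepsilon)=\Theta\bigl(Q^2/N+Q\sqrt{M_0/N}\bigr).
\end{equation}
Both \cite{ylc} and \cite{bcwz} treat one threshold and one error level. Applied to a general profile, Eqn.~\ref{eq:bcwz} gives only the cost of the most expensive single requirement. We will show that the costs at different scales of $M$ add up.

Several of our tools have known origins. Lemma \ref{lem:reach} is a real-valued form of the degree reduction used in quantum signal processing \cite{lyc,gslw}. The conservation law is an analogue of the integral constraints of Bode \cite{bode} and Fano \cite{fano} for electrical networks. Logarithmic means of weights are classical in weighted Chebyshev approximation, from Bernstein and Szeg\H{o} onwards; see \cite{st} for the potential theory. The upper bound of Theorem \ref{thm:monotone} uses exact searches for small $M$, as in \cite{bcwz}.

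\section{Balanced Quantum Search Algorithm}

\subsection{Number of Queries is Given}

\subsubsection{Steps of the Algorithm}

The algorithm uses the index register and one workspace qubit, so $n+1$ qubits when $N=2^n$. Let $\ket\Psi=N^{-1/2}\sum_x\ket x$.

\begin{itemize}
\item[1-] {\it Preparation}. Prepare $\ket\Psi\otimes w$, where $w\in\mathbb R^2$ is a unit vector.
\item[2-] {\it Iteration}. For $j=1,\dots,q$:
\begin{itemize}
\item[i-] Apply a reflection $R_j$ of $\mathbb R^2$ to the workspace of the matches. This takes one query, since $U_f$ applies the reflection $X$, and every reflection is conjugate to $X$ by a rotation.
\item[ii-] For a rotation $V_j$ of $\mathbb R^2$, apply the diffusion operator
\[
D(V_j)=|\Psi\rangle\langle\Psi|\otimes V_j+(I-|\Psi\rangle\langle\Psi|)\otimes I .
\]
\end{itemize}
\item[3-] {\it Measurement}. Measure the index register.
\end{itemize}

At every stage the state has the form
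\[
\frac1{\sqrt N}\sum_{f(x)=1}\ket x\otimes a+\frac1{\sqrt N}\sum_{f(x)=0}\ket x\otimes b,\qquad a,b\in\mathbb R^2,
\]
and a measurement fails with probability $(1-\lambda)|b|^2$. Put $m=\lambda a+(1-\lambda)b$ and $d=a-b$. Then $a=m+(1-\lambda)d$ and $b=m-\lambda d$, and
\begin{equation}\label{eq:norm}
\lambda|a|^2+(1-\lambda)|b|^2=|m|^2+\lambda(1-\lambda)|d|^2=1 .
\end{equation}
A query sends $(a,b)$ to $(Ra,b)$. A diffusion sends $(m,d)$ to $(Vm,d)$.

\subsubsection{Choosing the Iterations}

Let $a,b$ be polynomials in $\lambda$ with coefficients in $\mathbb R^2$. Say that the pair has {\it level} $q$ if both have degree at most $q$, their coefficients of $\lambda^q$ agree, and Eqn.~\ref{eq:norm} holds identically.

\begin{lemma}\label{lem:reach}
Every pair of level $q$ is produced by $q$ iterations, with $w,R_j,V_j$ independent of $N$ and $f$.
\end{lemma}

\begin{proof}
For $q=0$, $a=b$ is a constant unit vector. Let $q\ge1$, and let subscripts denote coefficients. We have $\deg m\le q$ and $\deg d\le q-1$. The coefficient of $\lambda^{2q}$ in Eqn.~\ref{eq:norm} gives $|m_q|=|d_{q-1}|$. Choose a rotation $V$ with $Vm_q=d_{q-1}$. Then
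\[
a'=Vm+(1-\lambda)d,\qquad b'=Vm-\lambda d
\]
have degree at most $q-1$ and satisfy Eqn.~\ref{eq:norm}. The coefficient of $\lambda^{2q-1}$ now gives $|a'_{q-1}|=|b'_{q-1}|$. Choose a reflection $R$ with $Ra'_{q-1}=b'_{q-1}$. The pair $(Ra',b')$ has level $q-1$, so by induction it is produced by $q-1$ iterations. A query with $R$, followed by $D(V^{-1})$, takes it to $(a,b)$.
\end{proof}

\subsubsection{Performance over the Whole Range}

The next lemma limits every algorithm, whatever its form.

\begin{lemma}\label{lem:square}
Let $F(M)$ be the failure probability of a $q$-query algorithm, averaged over the oracles with $M$ matches. There is a real polynomial $B$ of degree at most $q$, with $B(0)=1$, such that
\[
F(M)\ge(1-M/N)\,B(M/N)^2\qquad(0\le M\le N).
\]
\end{lemma}

\begin{proof}
The case $M=N$ is trivial. For $M<N$, draw $f$ uniformly among the oracles with $M$ matches, let $\mathbf 0$ be the oracle with no match, and put
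\[
B(M/N)=\sum_x\mathbb E\bigl[\re\langle\psi_x(\mathbf 0),\psi_x(f)\rangle\;\big|\;f(x)=0\bigr].
\]
Given $f(x)=0$, a product of $k$ other bits has mean $\prod_{i=0}^{k-1}\frac{M-i}{N-1-i}$. So $B$ is a polynomial of degree at most $q$, and $B(0)=\sum_x\|\psi_x(\mathbf 0)\|^2=1$. The Cauchy--Schwarz inequality and Eqn.~\ref{eq:fail} give
\begin{align*}
(1-\lambda)^2B(\lambda)^2&=\Bigl(\mathbb E\sum_x(1-f(x))\re\langle\psi_x(\mathbf 0),\psi_x(f)\rangle\Bigr)^2\\
&\le\Bigl(\mathbb E\sum_x(1-f(x))\|\psi_x(\mathbf 0)\|^2\Bigr)F(M)=(1-\lambda)F(M).\qedhere
\end{align*}
\end{proof}

Define the {\it area} of a polynomial $E$, and for $0<s<1$ the mean of a function $g$ on $[s,1]$, by
\begin{equation}\label{eq:area}
\mathcal A(E)=\int_0^1\ln\frac1{|E(\lambda)|}\,\frac{d\lambda}{\lambda^{3/2}(1-\lambda)^{1/2}},
\qquad
\langle g\rangle_s=\frac2\pi\int_0^{\pi/2}g\Bigl(\frac s{s+(1-s)\cos^2\phi}\Bigr)d\phi .
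\end{equation}
Also put $\gamma(s)=2\artanh\sqrt s=\arcosh\frac{1+s}{1-s}$.

We recall the potential of the arcsine law \cite{st}. If $v$ has the arcsine law on $[v_1,v_2]$, then
\begin{equation}\label{eq:arcsine}
\mathbb E\ln|z-v|=\ln\frac{v_2-v_1}4+\ln\bigl|\zeta+\sqrt{\zeta^2-1}\bigr|,\qquad\zeta=\frac{2z-v_1-v_2}{v_2-v_1}.
\end{equation}
The root is chosen to make the last term non-negative. That term vanishes for $z\in[v_1,v_2]$ and equals $\arcosh|\zeta|$ for other real $z$.

\begin{lemma}\label{lem:area}
Let $E(\lambda)=\prod_{i=1}^L(1-c_i\lambda)$ with $c_i\in\mathbb C$. This covers every polynomial of degree at most $L$ with $E(0)=1$.
\begin{itemize}
\item[(a)] $\mathcal A(E)\le2\pi L$, with equality exactly when every $c_i$ is real and at least 1.
\item[(b)] $\langle\ln(1/|E|)\rangle_s\le L\gamma(s)$, with equality if every $c_i$ lies in $[1,1/s]$.
\end{itemize}
\end{lemma}

\begin{proof}
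It suffices to treat one factor $1-c\lambda$. For (a), substitute $\lambda=1/(1+u^2)$ and use $\int_0^\infty\ln|1+z^2/u^2|\,du=\pi\re z$, valid for $\re z\ge0$. This gives
\[
\mathcal A(1-c\lambda)=2\int_0^\infty\ln\Bigl|\frac{u^2+1}{u^2+1-c}\Bigr|\,du=2\pi\bigl(1-\re\sqrt{1-c}\bigr).
\]
The real part is non-negative, and it is zero exactly when $c\ge1$.

For (b), the variable $v=1/\lambda$ has the arcsine law on $[1,1/s]$ under $\langle\cdot\rangle_s$, and $-\ln|1-c\lambda|=\ln v-\ln|c-v|$. Apply Eqn.~\ref{eq:arcsine} at $z=0$, where its last term is $\gamma(s)$, and at $z=c$.
\end{proof}

A {\it balanced curve of order $q$} is a polynomial
\[
E(\lambda)=(1-\lambda)\prod_{i=1}^q(1-c_i\lambda)^2,\qquad c_i\ge1,\qquad E\le1\text{ on }[0,1].
\]
Let $\varepsilon$ map the rationals of $(0,1]$ to $[0,1]$. Call it a {\it $q$-query guarantee} if, for every $N$, some $q$-query algorithm fails with probability at most $\varepsilon(M/N)$ on every oracle with $M\ge1$ matches.

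\begin{theorem}\label{thm:curves}
\leavevmode
\begin{itemize}
\item[(a)] For every balanced curve $E$ of order $q$, the algorithm above can be made to fail with probability exactly $E(M/N)$, for all $N$ and $f$, using $q$ queries.
\item[(b)] A function $\varepsilon$ is a $q$-query guarantee if and only if $\varepsilon\ge E$ for some balanced curve $E$ of order $q$.
\item[(c)] Every balanced curve of order $q$ has area $2\pi(2q+1)$. The balanced curves are exactly the $q$-query guarantees that cannot be lowered anywhere without being raised elsewhere.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The polynomial $(1-E(\lambda))/\lambda$ has degree $2q$ and leading coefficient $\prod c_i^2$. It is non-negative on the real line, because $E\ge1$ for $\lambda<0$, $E\le1$ on $[0,1]$, and $E\le0$ for $\lambda>1$. It is therefore a sum of two squares, that is, it equals $|a|^2$ for a polynomial $a$ of degree $q$ with coefficients in $\mathbb R^2$. Put $b=(\prod_i(1-c_i\lambda),0)$. The leading coefficients of $a$ and $b$ have equal length, so we may rotate $a$ to make them equal. Then $(a,b)$ has level $q$, and Lemma \ref{lem:reach} applies.

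(b) One direction is (a). For the other, apply Lemma \ref{lem:square} with $N=k!$ and let $k\to\infty$. The resulting polynomials stay bounded at $q+1$ fixed rational points of $(0,1)$, so a subsequence converges. The limit $B=\prod_{i=1}^q(1-c_i\lambda)$ has $c_i\in\mathbb C$, and $(1-\lambda)B^2\le\varepsilon$ at every rational point of $(0,1]$. Replace each $c_i$ by $\max\{1,\re c_i\}$. This does not increase $|1-c_i\lambda|$ for any $\lambda\in[0,1]$. The new curve is at most $\varepsilon\le1$ at the rational points, so it is balanced by continuity.

(c) The area is given by Lemma \ref{lem:area}(a) with $L=2q+1$. Two balanced curves of order $q$ with $E_1\le E_2$ have the same finite area, so they coincide. Together with (b), this proves the last claim.
\end{proof}

For a single iteration, the curve $(1-\lambda)(1-c\lambda)^2$ falls to zero at $\lambda=1/c$ and then rises to $4(c-1)^3/(27c)$. It is balanced exactly when $1\le c\le4$; see Tab.~\ref{tab:one}. Grover's certain failure at $M=3N/4$ is the extreme case of this trade.

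\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$c$ & Certain success at $\lambda$ & Largest failure beyond it & Area\\ \hline
1 (fixed point \cite{grover05,tgp}) & $1$ & $0$ & $6\pi$\\ \hline
2 & $1/2$ & $2/27$ & $6\pi$\\ \hline
3 & $1/3$ & $32/81$ & $6\pi$\\ \hline
4 (Grover) & $1/4$ & $1$ & $6\pi$\\ \hline
\end{tabular}
\caption{Balanced curves for one query.}
\label{tab:one}
\end{table}

Theorem \ref{thm:curves}(b) concerns guarantees that hold for all list sizes. For Grover's algorithm the trade is unavoidable even at one fixed size.

\begin{proposition}
Let $\sin^2\theta_M=M/N$ with $0<\theta_M\le\pi/2$, and suppose that $q\ge1$ and $(2q+1)\theta_1\le\pi/2$. If a $q$-query algorithm has $F(M)\le\cos^2((2q+1)\theta_M)$ for all $1\le M\le N$, then equality holds for all these $M$.
\end{proposition}

\begin{proof}
Write $\cos((2q+1)\theta)=\cos\theta\,A(\sin^2\theta)$, where $A$ has degree $q$ and $A(0)=1$. Lemma \ref{lem:square} gives $|B(M/N)|\le|A(M/N)|$ for $1\le M<N$.

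Put $\Delta=\pi/(4q+2)$. For $1\le i\le q$, the sign of $A$ is $(-1)^i$ when $(2i-1)\Delta<\theta<(2i+1)\Delta$. In the variable $\lambda$ this interval has length
\[
\sin(4i\Delta)\sin(2\Delta)\ge\sin^2(2\Delta)>\sin^2\Delta\ge1/N,
\]
so it contains a multiple $z_i$ of $1/N$. Also $A(z_0)\ge0$ for $z_0=1/N$.

The polynomial $C=(A-B)/\lambda$ has degree at most $q-1$, and $(-1)^iC(z_i)\ge0$ for $0\le i\le q$. Its divided difference of order $q$ at these points is zero, and is a sum of terms of one sign. Hence every $C(z_i)$ is zero. So $B=A$, and Lemma \ref{lem:square} gives the reverse inequality.
\end{proof}

\subsection{Reliability is Given}

From now on $N$ is fixed, and the algorithm may depend on it in any way.

\subsubsection{Random Oracles and Chebyshev Factors}

For lower bounds, run a $q$-query algorithm on an oracle in which each item is a match independently with probability $\lambda$. Let $\Phi(\lambda)$ be its failure probability. By Eqn.~\ref{eq:fail}, $\Phi$ is a polynomial of degree at most $2q+1$. It satisfies $\Phi(0)=1$ and $0\le\Phi\le1$ on $[0,1]$, so Lemma \ref{lem:area} applies to it. Let $Y$ be the binomial number of matches. If the algorithm meets a monotone profile, then
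\begin{equation}\label{eq:random}
1-\Phi(\lambda)\ge(1-\varepsilon_M)\Pr[Y\ge M].
\end{equation}
We also use the Chernoff bound $\Pr[Y<(1-\eta)\lambda N]\le e^{-\eta^2\lambda N/2}$.

For upper bounds, fix a threshold $s\in(0,1)$. Let $g_s(\lambda)=\arcosh\sqrt{(1-\lambda)/(1-s)}$ for $\lambda\le s$, and $g_s(\lambda)=0$ for $\lambda\ge s$. Then $2g_s(0)=\gamma(s)$. Put
\[
G_s(\lambda)=\gamma(s)-2g_s(\lambda).
\]
In the variables $\tau=-\ln(1-\lambda)$ and $\sigma=-\ln(1-s)$, differentiation gives
\begin{equation}\label{eq:kernel}
G_s(\lambda)=\int_0^{\min\{\tau,\sigma\}}p(\sigma-y)\,dy,\qquad p(y)=(1-e^{-y})^{-1/2}.
\end{equation}
Since $p$ decreases and $p(\sigma)=1/\sqrt s$,
\begin{equation}\label{eq:Glow}
G_s(\lambda)\ge\min\{\lambda,s\}/\sqrt s .
\end{equation}

Let $T_L$ be the Chebyshev polynomial of degree $L$. The polynomial in the next lemma is the one used in \cite{ylc}. We need an estimate that also holds below the threshold.

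\begin{lemma}\label{lem:cheb}
For $\ell\ge0$, let $L=\lceil\ell+\ln4/\gamma(s)\rceil$ and $P_{s,\ell}(x)=T_L(x/\sqrt{1-s})/T_L(1/\sqrt{1-s})$. Then
\[
P_{s,\ell}(\sqrt{1-\lambda})^2\le e^{-\ell G_s(\lambda)}\qquad(0\le\lambda\le1).
\]
If $P$ is a product of such polynomials and of factors $x$, then failure at most $P(\sqrt{1-M/N})^2$ for all $M$ is attained with at most $(\deg P)/2$ queries.
\end{lemma}

\begin{proof}
Write $g=g_s(\lambda)$ and $g_0=\gamma(s)/2$. The numerator of $P_{s,\ell}$ is at most $\cosh(Lg)$ in absolute value, and the denominator is $\cosh(Lg_0)$. By convexity, $\ln\cosh(Lg)\le(g/g_0)\ln\cosh(Lg_0)$. Hence
\[
-\ln|P_{s,\ell}|\ge(1-g/g_0)(Lg_0-\ln2)\ge\ell(g_0-g)=\ell G_s/2 .
\]
For the second claim, multiply $P$ by $x$ if its degree is even. The result is odd, equals 1 at $x=1$, is bounded by 1 on $[-1,1]$, and has all its zeros in $(-1,1)$. Its square at $x=\sqrt{1-\lambda}$ is a balanced curve of order $\lfloor(\deg P)/2\rfloor$. Apply Theorem \ref{thm:curves}(a).
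\end{proof}

\subsubsection{Cost of a Monotone Profile}

\begin{theorem}\label{thm:monotone}
For every $N\ge2$ and every monotone profile, $Q+1=\Theta(1+S_1+S_2+S_3)$ with absolute constants, where
\begin{gather*}
S_1=\max_{1\le M\le N}\sqrt{\frac{(1-\varepsilon_M)N}M},\qquad
S_2=\sqrt N\sum_{M=1}^N\frac{\min\{h_M,M\}}{M^{3/2}},\\
S_3=\max_{N/2\le M<N}\min\Bigl\{N-M,\ \frac{h_M}{\ln(N/(N-M))}\Bigr\}.
\end{gather*}
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let a $q$-query algorithm meet the profile, and put $L=2q+1$.

{\it The term $S_1$.} Markov's inequality for polynomials gives $1-\Phi(\lambda)\le L^2\lambda$. At $\lambda=M/N$ the median of $Y$ is $M$ \cite{kaas}. So Eqn.~\ref{eq:random} gives $1-\varepsilon_M\le2L^2M/N$, and $S_1\le\sqrt2L$.

{\it The term $S_3$.} Fix $N/2\le M<N$ and put $k=N-M$. If $k\le q$, the minimum is at most $q$. Otherwise let $d=\lfloor k/(q+1)\rfloor\ge k/(2q+2)$. Consider the points $z_i=1-(i+1)d/N\ge M/N$ for $0\le i\le q$. Lemma \ref{lem:square} gives $|B(z_i)|\le\sqrt{\varepsilon_MN/d}$. Lagrange interpolation at 0, and $(q+1)^q\le e^qq!$, give
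\[
1=B(0)\le\sqrt{\frac{\varepsilon_MN}d}\sum_{i=0}^q\frac{(N/d)^q}{i!\,(q-i)!}\le\sqrt{\frac{(2q+2)\varepsilon_MN}k}\Bigl(\frac{4eN}k\Bigr)^q .
\]
Since $N/k\ge2$, it follows that $h_M=O(L\ln(N/k))$. Hence $S_3=O(L)$.

{\it The term $S_2$.} First let $M\le N/2-1$ and $\lambda\ge2M/N$, and put $t=\min\{h_M,M/4\}$. Eqn.~\ref{eq:random} and the Chernoff bound give
\[
1-\Phi(\lambda)\ge(1-e^{-t})(1-e^{-M/4}).
\]
If $t\ge\ln4$, then $\Phi\le2e^{-t}\le e^{-t/2}$. If $t<\ln4$, then $\ln(1/\Phi)\ge1-\Phi\ge(t/2)(1/5)$. In both cases $\ln(1/\Phi)\ge\min\{h_M,M\}/40$.

The intervals $[2M/N,2(M+1)/N]$ do not overlap. The one with index $M$ has weight at least $\sqrt NM^{-3/2}/4$ in the area integral. Since $\ln(1/\Phi)\ge0$ on $[0,1]$, Lemma \ref{lem:area}(a) gives
\[
\frac{\sqrt N}{160}\sum_{M\le N/2-1}\frac{\min\{h_M,M\}}{M^{3/2}}\le\mathcal A(\Phi)\le2\pi L .
\]
Each remaining term of $S_2$ is at most $\sqrt{N/M}\le\sqrt3$. All but at most $S_3+2$ of them have $M\ge N/2$ and $N-M>S_3$, which forces $h_M\le S_3\ln(N/(N-M))$. These contribute at most $2^{3/2}S_3N^{-1}\sum_{k=1}^N\ln(N/k)\le2^{3/2}S_3$. Hence $S_2=O(L)$.
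\end{proof}

\begin{proof}[Proof of the upper bound]
Run all the routines below, check each candidate with one query, and output a match if one is found. It is enough that each $M<N$ is served by one routine.

\begin{itemize}
\item[1-] {\it Many matches}. Query $t=\lfloor S_3\rfloor+1$ distinct random items. This fails with probability at most $(1-M/N)^t$, and never fails if $t>N-M$. By the definition of $S_3$, it serves every $M\ge N/2$.

\item[2-] {\it Weak requirements}. Use Lemma \ref{lem:cheb} with $s=(2+S_1)^{-2}$ and $\ell=2/\sqrt s$, at cost $O(1+S_1)$. By Eqn.~\ref{eq:Glow}, the failure probability is at most $\exp(-2\min\{\lambda/s,1\})$. If $h_M\le1$, then $h_M\le2(1-\varepsilon_M)\le2S_1^2\lambda\le2\lambda/s$. So every such $M$ is served.

\item[3-] {\it Few matches}. Let $K$ be the largest $M<N/2$ with $h_M\ge M$, or $K=0$ if there is none. Run the exact search of \cite{bhmt} for each value $1,\dots,K$. This serves every $M\le K$ at cost $O(\sqrt{NK})$. The terms of $S_2$ with $K\le M\le2K$ sum to at least $\sqrt{NK/8}$, so the cost is $O(S_2)$.

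\item[4-] {\it The remaining scales}. The values left have $K<M<N/2$ and $1<h_M<M$. For each block $[2^j,2^{j+1})$ containing such a value, let $M_j$ be the largest one. Use Lemma \ref{lem:cheb} with $s=2^j/N$ and $\ell=h_{M_j}/\sqrt s$. By Eqn.~\ref{eq:Glow}, this serves the values left in the block, at cost $O(h_{M_j}\sqrt{N/M_j})$. The terms of $S_2$ with $M_j\le M\le2M_j$ sum to at least $h_{M_j}\sqrt{N/(8M_j)}$. Each term is used by at most two blocks, so the total cost is $O(S_2)$.\qedhere
\end{itemize}
\end{proof}

Take the profile with $\varepsilon_M=1$ for $M<M_0$ and $\varepsilon_M=e^{-\beta}$ for $M\ge M_0$, where $1\le\beta\le N$. For $M_0\le N/2$ the theorem gives $Q+1=\Theta(\min\{\sqrt{N\beta},\beta\sqrt{N/M_0}\})$, which is Eqn.~\ref{eq:bcwz}. For $N/2\le M_0<N$, which includes the range singled out in \cite{younes08}, it gives
\[
Q+1=\Theta\Bigl(1+\min\Bigl\{N-M_0,\ \frac\beta{\ln(N/(N-M_0))}\Bigr\}\Bigr).
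\]

\subsubsection{Leading Constant for a Concave Profile}

Let $1\le M_0\le N/2$ and $\lambda_0=M_0/N$. Let $h:[0,1]\to[0,\infty)$ be concave and non-decreasing. Require failure at most $e^{-h(M/N)}$ for $M\ge M_0$, and nothing for $M<M_0$. Put $\bar h=\langle h\rangle_{\lambda_0}$, the mean in Eqn.~\ref{eq:area}.

\begin{theorem}\label{thm:concave}
For each $0<\eta<1/4$ there is a constant $C_\eta$, depending only on $\eta$, such that
\[
\frac{(1-\eta)\bar h-\ln2}{\gamma(\lambda_0/(1-\eta))}-1\ \le\ 2Q\ \le\ \frac{(1+\eta)\bar h+C_\eta}{\gamma(\lambda_0)} .
\]
The lower bound assumes $h(\lambda_0)\le\eta^2M_0/2$. The upper bound holds without this assumption and uses one workspace qubit. In particular, along any sequence of instances with $\bar h\to\infty$ and $h(\lambda_0)/M_0\to0$,
\[
Q=(1+o(1))\,\frac{\bar h}{4\artanh\sqrt{M_0/N}} .
\]
\end{theorem}

The upper bound rests on writing $h$ as a mixture of the functions $G_s$ with nothing to spare.

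\begin{lemma}\label{lem:mix}
There is a non-negative measure $\mu$ on $[\lambda_0,1)$, of total mass $\bar h/\gamma(\lambda_0)$, such that $h(\lambda)=\int G_s(\lambda)\,d\mu(s)$ for $\lambda_0\le\lambda<1$.
\end{lemma}

\begin{proof}
Put $\rho(z)=1/(\pi\sqrt{e^z-1})$. For every $y>0$, the substitution $v=e^z$ gives
\[
\int_0^yp(y-z)\rho(z)\,dz=\frac{e^{y/2}}\pi\int_1^{e^y}\frac{dv}{v\sqrt{(e^y-v)(v-1)}}=1 .
\]
Write $s(\sigma)=1-e^{-\sigma}$. By Eqn.~\ref{eq:kernel} and Tonelli's theorem, for every $t>0$,
\begin{equation}\label{eq:ramp}
\int_0^tG_{s(\sigma)}(\lambda)\rho(t-\sigma)\,d\sigma=\int_0^{\min\{\tau,t\}}\!\!\int_y^tp(\sigma-y)\rho(t-\sigma)\,d\sigma\,dy=\min\{\tau,t\}.
\end{equation}

The function $\tau\mapsto h(1-e^{-\tau})$ is bounded, concave and non-decreasing. For $\tau>0$ it therefore equals $h(0+)+\int\min\{\tau,t\}\,d\nu(t)$, where the measure $\nu\ge0$ is minus its second derivative. By Eqn.~\ref{eq:ramp}, on $(0,1)$ the function $h$ is a non-negative constant plus a non-negative mixture of the $G_s$. On $[\lambda_0,1)$ every $G_s$ with $s\le\lambda_0$ is constant. So the constant and the part with $s<\lambda_0$ can be replaced by an atom at $s=\lambda_0$. This defines $\mu$.

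To find its mass, let $r$ have the arcsine law on $[s,1]$, where $s\ge\lambda_0$. Eqn.~\ref{eq:arcsine} gives $G_s(\lambda)=-\mathbb E\ln|1-\lambda/r|$. Since $1/r\in[1,1/\lambda_0]$, the equality case of Lemma \ref{lem:area}(b) and Fubini's theorem give $\langle G_s\rangle_{\lambda_0}=\gamma(\lambda_0)$. Taking the mean of the representation gives $\bar h=\gamma(\lambda_0)\,\mu([\lambda_0,1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
{\it Upper bound.} We round $\mu$ to a few thresholds, using
\begin{equation}\label{eq:round}
G_s\le\frac{\gamma(s)}{\gamma(s')}\,G_{s'}\quad(s'\le s),\qquad G_s(\lambda)\le\frac{\gamma(s)}\sigma\,\tau .
\end{equation}
For $\lambda\le s'$ the first inequality follows from Eqn.~\ref{eq:kernel}, since $p$ decreases. For $\lambda\ge s'$ it reads $G_s\le\gamma(s)$. The second holds because $G_s$, as a function of $\tau$, starts at 0, is convex on $[0,\sigma]$, and equals $\gamma(s)$ afterwards. Also $\gamma(s)=2\arcosh e^{\sigma/2}\le\sigma+\ln4$. So $G_s\le(1+\eta)\tau$ whenever $\gamma(s)\ge\gamma_*:=(1+1/\eta)\ln4$.

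Define $s_j$ by $\gamma(s_j)=(1+\eta)^j\gamma(\lambda_0)$, and let $J$ be least with $\gamma(s_J)\ge\gamma_*$. Put $\ell_j=(1+\eta)\mu([s_j,s_{j+1}))$ for $0\le j<J$, and $\ell_J=(1+\eta)\mu([s_J,1))$. Lemma \ref{lem:mix} and Eqn.~\ref{eq:round} give
\[
h(\lambda)\le\sum_{j<J}\ell_jG_{s_j}(\lambda)+\ell_J\tau\qquad(\lambda_0\le\lambda<1).
\]
By Lemma \ref{lem:cheb}, the polynomial $P(x)=x^{\lceil\ell_J\rceil}\prod_{j<J}P_{s_j,\ell_j}(x)$ yields an algorithm that meets the profile. Hence
\[
2Q\le\deg P\le\frac{(1+\eta)\bar h}{\gamma(\lambda_0)}+\frac{\ln4}{\gamma(\lambda_0)}\sum_{j\ge0}(1+\eta)^{-j}+J+1 .
\]
Finally, $J\le1+\ln(\gamma_*/\gamma(\lambda_0))/\ln(1+\eta)$ and $\gamma(\lambda_0)\le\gamma(1/2)$. So all the terms after the first sum to at most $C_\eta/\gamma(\lambda_0)$.

{\it Lower bound.} Take a $Q$-query algorithm that meets the profile, and let $\lambda\ge\lambda_1:=\lambda_0/(1-\eta)$. Concavity and $h(0)\ge0$ give
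\[
h((1-\eta)\lambda)\ge(1-\eta)h(\lambda),\qquad h(\lambda)\le h(\lambda_0)\lambda/\lambda_0\le\eta^2\lambda N/2 .
\]
Splitting according to whether $Y\ge(1-\eta)\lambda N$, we get
\[
\Phi(\lambda)\le e^{-h((1-\eta)\lambda)}+e^{-\eta^2\lambda N/2}\le2e^{-(1-\eta)h(\lambda)}.
\]
Lemma \ref{lem:area}(b) now gives $(2Q+1)\gamma(\lambda_1)\ge(1-\eta)\langle h\rangle_{\lambda_1}-\ln2$. The argument of $g$ in Eqn.~\ref{eq:area} increases with $s$, so $\langle h\rangle_{\lambda_1}\ge\bar h$.

The asymptotic formula follows because $\gamma(\lambda_0)$ is bounded, and $\gamma(\lambda_1)/\gamma(\lambda_0)\to1$ as $\eta\to0$, uniformly for $\lambda_0\le1/2$.
\end{proof}

\subsubsection*{Performance on Power Laws}

Let $h(\lambda)=\beta(\lambda/\lambda_0)^\alpha$ with $\alpha\in[0,1]$ fixed, $\beta\to\infty$, $\beta=o(M_0)$ and $M_0=o(N)$. Theorem \ref{thm:concave} gives
\[
Q=(1+o(1))\,\kappa\,\frac\beta4\sqrt{\frac N{M_0}},\qquad\kappa=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{(\lambda_0+(1-\lambda_0)\cos^2\phi)^\alpha}.
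\]
For $\alpha<1/2$ the integral tends to a beta integral. For $\alpha=1/2$ it is a complete elliptic integral, and for $\alpha=1$ it is elementary. Tab.~\ref{tab:power} lists the values.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
$\alpha$ & $\kappa$ to leading order\\ \hline
$0$ (the requirement of \cite{ylc}) & $1$\\ \hline
$0<\alpha<1/2$ & $\Gamma(1/2-\alpha)/(\sqrt\pi\,\Gamma(1-\alpha))$\\ \hline
$1/2$ & $\pi^{-1}\ln(N/M_0)$\\ \hline
$1$ & $\sqrt{N/M_0}$\\ \hline
\end{tabular}
\caption{Optimal cost of failure $\exp(-\beta(M/M_0)^\alpha)$, relative to constant failure $e^{-\beta}$.}
\label{tab:power}
\end{table}

The case $\alpha=1/2$ shows what a single-threshold lower bound misses. The requirement at any one threshold can be met with $O(\beta\sqrt{N/M_0})$ queries. Meeting them all costs a further factor of order $\ln(N/M_0)$.

For $\alpha>0$, the algorithm also improves on a single fixed-point sequence of \cite{ylc}, except possibly at $\alpha=1$. Suppose the curve of such a sequence, with threshold $s$ and odd degree $L\ge3$, lies below $e^{-h}$ on $[\lambda_0,1]$. Its last peak is at some $\lambda\ge3/4$ and has height at least $e^{-L\gamma(s)}$, so $L\gamma(s)=\Omega(\beta\lambda_0^{-\alpha})$. If $s\ge2\lambda_0$, its value at $\lambda_0$ is at least $e^{-LG_s(\lambda_0)}$, and Eqn.~\ref{eq:kernel} gives $L=\Omega(\beta\sqrt s/\lambda_0)$. Use the first bound for $s<2\lambda_0$, the second for $s>1/2$, and their product in between. In all cases
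\[
L=\Omega\bigl(\beta\,(N/M_0)^{(1+\alpha)/2}\bigr).
\]
For $0<\alpha<1/2$ this exceeds the optimum by a factor $\Omega((N/M_0)^{\alpha/2})$.

\section{Conclusion}

We have analysed the reliability of quantum search over the whole range $1\le M\le N$. With $q$ queries, the guarantees that cannot be improved are exactly the balanced curves, and all of them have area $2\pi(2q+1)$. The weakness of Grover's algorithm for many matches is therefore the price of its strength elsewhere. For a prescribed monotone reliability, Theorem \ref{thm:monotone} gives the cost up to an absolute constant factor. For concave profiles, Theorem \ref{thm:concave} gives the leading constant, attained with one workspace qubit.

The leading constant is not determined here for general non-concave profiles, or when $h(\lambda_0)$ is not small compared with $M_0$. We have counted queries only, and have not analysed the precision needed in the one-qubit gates.

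\end{document}
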